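\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title[Splitting Types and Holonomy]{Splitting Types and Holonomy of Vector Bundles on Rationally Connected Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a polystable vector bundle on a rationally connected complex projective manifold is determined, among all vector bundles, by its splitting types on rational curves. Stability refers to a class in the interior of the cone of free rational curves, so it is the usual slope stability in Picard number one. The case of the trivial bundle is the criterion of Biswas and dos Santos. The proof rests on a theorem of Chebotarev type: if the holonomy group of the bundle is $H$, then every $H$-bundle on every curve is a pull-back of the holonomy bundle, subject only to a topological condition. We also show that the splitting types of an arbitrary vector bundle determine its class in $K$-theory. As an application, a stable bundle of rank two is determined up to a twist by its jumping rational curves.
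\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical way to study a vector bundle is to restrict it to rational curves, see \cite{VdV} and \cite{OSS}. Lines recognize certain bundles, such as uniform bundles of low rank on homogeneous spaces \cite{MOS}, \cite{Pan}, and general stable plane bundles of rank two with $c_1=0$ and $c_2\geq4$ \cite{LT}. They do not suffice in general: $T_{\PP^n}(-1)$ and $\OO(1)\oplus\OO^{n-1}$ agree on every line. Jumping rational curves of higher degree in $\PP^n$ are studied in \cite{Ran}.

On an arbitrary rationally connected variety, Biswas and dos Santos \cite{BdS} proved that the rational curves recognize the trivial bundle. Pan \cite{Pan} gave a second proof, based on the Lefschetz property for families of rational curves. We show that the rational curves recognize every polystable bundle.

Throughout, $X$ is a smooth projective rationally connected variety over $\mathbb{C}$, and a rational curve is a morphism $f:\PP^1\to X$. Two bundles $E$ and $F$ \emph{have the same splitting types} if $f^*E\cong f^*F$ for every rational curve $f$. A class $\alpha\in N_1(X)_{\mathbb{Q}}$ is \emph{admissible} if it lies in the interior of the convex cone generated by the free rational curves. In Picard number one every positive class is admissible. On a rational homogeneous space of dimension $n$, the class $D^{n-1}$ is admissible for every ample $D$. Our main result is as follows.

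\begin{thm}\label{A}
Let $E$ be a vector bundle on $X$ which is polystable with respect to an admissible class. If a vector bundle $F$ has the same splitting types as $E$, then $F\cong E$.
\end{thm}

Nothing is assumed about the stability or the Chern classes of $F$. The hypothesis on $E$ cannot be dropped, even on $\PP^n$, see Example \ref{sharp}.

In Sections \ref{s3} and \ref{s4}, we find all the bundles on curves which are pull-backs of a given polystable bundle. A polystable bundle of slope zero has a holonomy group $H$, as in Balaji and Koll\'ar \cite{BK}, and it is associated with a principal $H$-bundle $P$. An $H$-bundle $R$ on a smooth projective curve has a topological type $d(R)\in\pi_1(H)$.

\begin{thm}\label{B}
Let $P$ be the holonomy bundle of a vector bundle which is polystable of slope zero with respect to an admissible class. Let $\Gamma\subseteq\pi_1(H)$ be generated by the types $d(g^*P)$, where $g$ runs over the rational curves. Then $\Gamma$ has finite index. An $H$-bundle $R$ on a smooth connected projective curve $C$ is isomorphic to $f^*P$ for some $f:C\to X$ if and only if $d(R)\in\Gamma$. If $\dim X\geq3$, then $f$ can be chosen to be an embedding.
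\end{thm}

For instance, any stable bundle on $\PP^n$ with holonomy $SL_r$ pulls back to every rank $r$ bundle with trivial determinant on every curve. For $C=\PP^1$, the theorem is an analogue of Chebotarev's theorem, with rational curves in place of primes and splitting types in place of Frobenius classes.

In Section \ref{s5}, we extend the triviality criterion to a splitting criterion.

\begin{thm}\label{C}
Let $\alpha$ be admissible. Suppose $W$ has a filtration by subbundles $0=W_0\subset\dots\subset W_s=W$ such that $W_j/W_{j-1}$ is a direct sum of line bundles of $\alpha$-degree $d_j$, where $d_1>\dots>d_s$. If $V$ has the same splitting types as $W$, then $V$ has a filtration by subbundles with $V_j/V_{j-1}\cong W_j/W_{j-1}$ for all $j$.
\end{thm}

In Section \ref{s6}, we combine these two theorems on a flag bundle to prove Theorem \ref{A}. The same method gives a statement with no stability hypothesis.

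\begin{thm}\label{D}
Any two vector bundles on $X$ with the same splitting types have the same class in $K_0(X)$. In particular, they have the same Chern classes.
\end{thm}

Section \ref{s7} contains applications to jumping curves and to the tangent bundles of Fano manifolds.

The starting point of the proofs is that all slopes of the Atiyah bundle of $P$ are positive. By the Grauert--M\"ulich theorem, the total space of $P$ then contains very free complete rational curves, which we use as the teeth of combs. The positivity of Atiyah bundles of line bundles was used earlier by Ran and Clemens \cite{RC}. We use the theorem of \cite{BdS} as an input. Unlike that theorem, our results are proved only in characteristic zero.

\section{Families of Rational Curves and Slopes of Vector Bundles}\label{s2}

We use the following facts from \cite[II.3, II.7, IV.3]{K1} without comment.
\begin{enumerate}
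\item The evaluation map is smooth along a free curve. A general deformation of a free curve misses any given closed subset of codimension two.
\item A tree of free curves can be smoothed keeping one point fixed. The smoothing is very free if one of the components is very free.
\item Any two points of $X$ lie on a very free curve.
\end{enumerate}
Moreover, $X$ is simply connected and $H^1(X,\OO_X)=0$, so a numerically trivial line bundle is trivial.

\begin{thm}[\cite{BdS}, see also \cite{Pan}]\label{triv}
A vector bundle on $X$ which is trivial on every rational curve is trivial.
\end{thm}

The next lemma is the comb construction of Koll\'ar, Miyaoka and Mori \cite[II.7.9, II.7.10.1]{K1}. We recall the proof, since our target is not proper.

\begin{lemm}\label{comb}
Let $\YY\to C$ be a smooth morphism from a quasi-projective variety to a smooth projective curve, with relative tangent bundle $\Theta$. Let $\sigma$ be a section and $D$ an effective divisor on $C$. Suppose that for infinitely many $c\in C$ we are given a free rational curve $g_c$ of the fiber $\YY_c$ through $\sigma(c)$.

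Then there are arbitrarily large finite sets $I$ of such points, and sections $\sigma'$, with $\sigma'|_D=\sigma|_D$ and $[\sigma']=[\sigma]+\sum_{c\in I}[g_c]$ numerically. If the $g_c$ are very free and $D'$ is any divisor on $C$, we can also arrange that $H^1(C,\sigma'^*\Theta(-D'))=0$.
\end{lemm}

\begin{proof}
Choose $m$ such points $c_1,\dots,c_m$ outside $D$. Blow up $C\times\mathbb{A}^m$ along the subvarieties $\{c_i\}\times\{t_i=0\}$, with exceptional divisors $E_i$. The fiber $Z$ over $0\in\mathbb{A}^m$ is a comb, and $\sigma$ and the $g_{c_i}$ define a $C$-morphism $h:Z\to\YY$. Since the teeth are free,
\[b:=h^1(Z,h^*\Theta(-D))=h^1(C,\sigma^*\Theta(-D))\]
is independent of $m$.

Consider the scheme of $C$-morphisms from the fibers of this family to $\YY$ which agree with $\sigma$ on $D$. Put $\chi=\chi(Z,h^*\Theta(-D))$. At $h$, this scheme has dimension at least $m+\chi$, and its fiber over $0$ has dimension at most $\chi+b$. So some component through $h$ has image of dimension at least $m-b$ in $\mathbb{A}^m$. Let $I$ be the set of those $c_i$ for which $t_i$ is not identically zero on this component. Then $|I|\geq m-b$. A general point of the component consists of a section $\sigma'$ together with deformations of the teeth outside $I$. This gives the class of $\sigma'$.

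The line bundle $\OO(\sum_{c_i\in I}E_i)$ has degree $|I|$ on the handle of $Z$ and degree $-1$ on the teeth in $I$. It is trivial on the other teeth, and on the fibers where $t_i\neq0$ for all $c_i\in I$. If the teeth are very free and $m$ is large, its tensor product with $h^*\Theta(-D')$ has no $H^1$ on $Z$. The last claim follows by semicontinuity.
\end{proof}

Applying the lemma to $X\times\PP^1\to\PP^1$, we see that the class of any rational curve is a difference of sums of free classes. By Theorem \ref{triv} for line bundles, the free classes span $N_1(X)$. Hence admissible classes exist. An admissible class is positive on every nonzero effective divisor, and it stays admissible when a free class is added to it.

If $\gamma$ is a nonnegative combination of free classes, a torsion-free sheaf has a slope $\mu_\gamma$ and a Harder--Narasimhan filtration, with extreme slopes $\mu^{\max}_\gamma$ and $\mu^{\min}_\gamma$, see \cite{GKP}. As functions of $\gamma$, the first is subadditive and the second is superadditive. An admissible class $\alpha$ lies in the interior of the movable cone. By a theorem of Toma \cite[Appendix]{CP}, the tensor product of two $\alpha$-polystable vector bundles is therefore $\alpha$-polystable.

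We need families with the Lefschetz property of \cite{K2} in a prescribed numerical ray. They are obtained by Koll\'ar's method of gluing Galois conjugates.

\begin{lemm}\label{lef}
Let $\alpha$ be admissible and $y\in X$. For arbitrarily large $N$, there is an irreducible component $M$ of the scheme of very free curves of class $N\alpha$ such that $ev:M\times\PP^1\to X$ has irreducible general fiber and has $y$ in its image.
\end{lemm}

\begin{proof}
Let $g$ be a very free curve through $y$. For large $N'$, the class $N'\alpha-[g]$ is admissible, so $k(N'\alpha-[g])=\sum[h_j]$ for some $k>0$ and free curves $h_j$. Replace $g$ by a $k$-fold cover and move it, fixing $y$, through a general point. Attach deformations of the $h_j$ and smooth. This gives a very free curve through $y$ whose class is an arbitrarily large multiple of $\alpha$.

Let $K=\mathbb{C}(X)$ and let $\eta\in X(K)$ be the generic point. Over a finite extension $L\neq K$, there is a very free curve $g'$ in this class with $g'(0)=\eta$ and $g'(\infty)=y$. Embed $\operatorname{Spec}L$ in $\mathbb{A}^1_K$, and glue $\PP^1_L$ to $\PP^1_K$ along $0$ and this point. Map $\PP^1_K$ to $\eta$ and mark its point $\infty$. We get a $K$-point of the generic fiber of the evaluation map $\overline{\mathcal M}_{0,1}(X,[L:K][g'])\to X$. It is a smooth point, since all components of the curve are free.

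Let $\mathcal M$ be the component of the Kontsevich stack through this point. Its generic fiber over $X$ is irreducible and has a smooth $K$-point, so it is geometrically irreducible. The comb can be smoothed to a very free curve through $y$. Let $M$ be the component of the scheme of very free curves corresponding to $\mathcal M$. Then $M\times\PP^1$ is a $PGL_2$-torsor over an open substack of $\mathcal M$, and the lemma follows.
\end{proof}

The following is the Grauert--M\"ulich argument \cite[II.2]{OSS}. For much more general versions, see \cite{LR} and \cite{LRT}.

\begin{lemm}\label{GM}
Let $M$ be as in Lemma \ref{lef}, and let $V$ be a vector bundle of rank $r$. Let $M^\circ\subseteq M$ be the open set on which $V$ has its generic splitting type $a_1\geq\dots\geq a_r$.
\begin{enumerate}
\item If $a_k-a_{k+1}\geq2$, there is a saturated subsheaf $S\subset V$ such that, on $M^\circ\times\PP^1$, the sheaf $ev^*S$ is the subbundle which restricts to $\bigoplus_{i\leq k}\OO(a_i)$ on each curve.
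\item We have $a_r\geq N\mu_\alpha^{\min}(V)-r$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $U=M^\circ\times\PP^1$ and let $\mathcal S\subset ev^*V$ be this subbundle. It defines an $X$-morphism from $U$ to the Grassmann bundle of $V$, with relative differential
\[T_{U/X}\longrightarrow\mathcal{H}om(\mathcal S,ev^*V/\mathcal S).\]
On the curve $\{f\}\times\PP^1$, the source is an extension of $T_{\PP^1}$ by the kernel of $H^0(f^*T_X)\otimes\OO\to f^*T_X$. This kernel is a sum of copies of $\OO(-1)$, while the summands of the target have degree at most $-2$. So the differential vanishes, and the morphism is constant on the general fiber of $ev$. It descends to a rational section of the Grassmann bundle, that is, to a saturated subsheaf $S$. Since $ev$ is flat, $ev^*S$ is saturated, and hence equal to $\mathcal S$.

For (2), take the last such $k$, or take $S=0$ if there is none. Then $N\mu_\alpha^{\min}(V)\leq N\mu_\alpha(V/S)\leq a_r+r$.
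\end{proof}

\section{Holonomy and Rational Curves on Principal Bundles}\label{s3}

Fix an admissible class $\alpha$, a point $x\in X$, and an $\alpha$-polystable vector bundle $W$ of slope zero. Consider the direct summands of finite sums of bundles $W^{\otimes a}\otimes(W^*)^{\otimes b}$. They are polystable of slope zero, and a nonzero map between two stable ones is an isomorphism. So they form a semisimple Tannakian category, with the fiber at $x$ as fiber functor. By \cite{DM} and \cite{No}, there are a reductive group $H\subseteq GL(W_x)$ and a principal $H$-bundle $P$ on $X$ such that
\[A\longmapsto P_A=P\times^HA\]
is an equivalence from the representations of $H$ to this category. In particular,
\begin{equation}\label{full}
H^0(X,P_A)=A^H,\qquad P_A\text{ is stable of slope zero if }A\text{ is irreducible.}
\end{equation}
The group $H$ is connected. Indeed, $X$ is simply connected, so $P_A$ is trivial for every representation $A$ of $\pi_0(H)$, and \eqref{full} applies.

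\begin{defi}
We call $H$ the \emph{holonomy group} and $P$ the \emph{holonomy bundle} of $W$, following \cite{BK}. The \emph{Atiyah bundle} $\At(P)=T_P/H$ is the extension
\[0\to\ad P\to\At(P)\to T_X\to0.\]
\end{defi}

\begin{prop}\label{pos}
We have $\mu^{\min}_\alpha(\At(P))>0$.
\end{prop}

\begin{proof}
Suppose $\At(P)$ has a stable torsion-free quotient $Q$ of slope at most zero. It is not a quotient of $T_X$, since $T_X$ is ample on very free curves of class $N\alpha$. So some stable summand $P_{\mathfrak q}$ of $\ad P$ maps nontrivially to $Q$. Then $Q$ has slope zero and $Q^{**}\cong P_{\mathfrak q}$.

We obtain a map $\At(P)\to P_{\mathfrak q}$ whose restriction to $\ad P$ is induced by a nonzero $H$-map $u:\operatorname{Lie}H\to\mathfrak q$. Thus $u$ sends the Atiyah class of $P$ to zero in $H^1(X,\Omega_X\otimes P_{\mathfrak q})$. There are two cases.

Suppose $\mathfrak q$ is a simple ideal. The action of $\operatorname{Lie}H$ on $\mathfrak q$ factors through $u$, so the vector bundle $P_{\mathfrak q}$ has a holomorphic connection. It is then trivial on every rational curve, and hence trivial by Theorem \ref{triv}. This contradicts \eqref{full}.

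Suppose $\mathfrak q$ is the trivial one-dimensional representation. Then $u=\sum c_i\,d\chi_i$, where the $\chi_i$ form a basis of the characters of $H$, and $\sum c_i\,c_1(P_{\chi_i})=0$. These Chern classes are rational, so they also satisfy a nontrivial integral relation. Hence $P_\chi$ is trivial for some character $\chi\neq1$, which again contradicts \eqref{full}.
\end{proof}

Fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq H$, and call the roots of $B$ positive. Let $\Lambda$ be the cocharacter lattice and $\Lambda_0$ the coroot lattice, so that $\pi_1(H)=\Lambda/\Lambda_0$. Let $\delta$ be the sum of the positive coroots.

For $\lambda\in\Lambda$, let $R_\lambda$ be the $T$-bundle on $\PP^1$ for which a weight $\nu$ gives the line bundle $\OO(\langle\lambda,\nu\rangle)$. We use the same letter for a $T$-bundle and for the induced $H$-bundle. Every $H$-bundle on $\PP^1$ is some $R_\lambda$, with $\lambda$ unique up to the Weyl group \cite{Gr}. If $\lambda,\lambda'$ are dominant and $\lambda-\lambda'$ is a sum of positive coroots, then $R_\lambda$ is a specialization of $R_{\lambda'}$ \cite{Ra}. This means that there is a one-parameter family with special member $R_\lambda$ and general member $R_{\lambda'}$.

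For an $H$-bundle $R$ on a nodal projective curve $Z$, put
\[\YY_R=(R\times P)/H\longrightarrow Z.\]
This is a smooth quasi-projective morphism with fibers isomorphic to $P$. Its relative tangent bundle is the pull-back of $\At(P)$. A section is a map $f:Z\to X$ together with an isomorphism $R\cong f^*P$. The deformation theory of sections gives the following.
\begin{enumerate}
\item[(D1)] If $H^1(Z,f^*\At(P))=0$, the section extends along every deformation of $(Z,R)$, \'etale locally on the base.
\item[(D2)] If $c$ is a smooth point and $H^1(Z,f^*\At(P)(-c))=0$, this can be done keeping $f(c)$ fixed. Moreover, the values at $c$ of the deformations of the section fill a dense open subset of the fiber of $\YY_R$.
\end{enumerate}

\begin{prop}\label{teeth}
Every point of $P$ lies on a very free rational curve $\PP^1\to P$ whose class in $X$ is a positive multiple of $\alpha$.
\end{prop}

\begin{proof}
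A rational curve in $P$ is a rational curve $f$ in $X$ with a trivialization of $f^*P$. It is very free if and only if $f^*\At(P)$ is ample. Since $H$ acts on $P$, it is enough to treat one point over each $y\in X$.

Suppose first that $f(0)=y$, that $[f]$ is a positive multiple of $\alpha$, and that $f^*\At(P)$ is ample. All line bundles $P_\chi$ have degree zero on $f$, so $d(f^*P)$ is torsion. After composing $f$ with $t\mapsto t^k$, we have $f^*P\cong R_\lambda$ with $\lambda\in\Lambda_0$ dominant. This is a specialization of the trivial bundle. By (D2), we can deform $f$, fixing $f(0)$, to a curve on which $P$ is trivial and $\At(P)$ is still ample. So the proposition holds over $y$.

By Proposition \ref{pos} and Lemma \ref{GM}, $\At(P)$ is ample on a general member of $M$ when $N$ is large. So the proposition holds over a dense open set $X'\subseteq X$.

For arbitrary $y$, take a very free curve $g$ of class $N\alpha$ with $g(0)=y$ which meets $X'$. Apply Lemma \ref{comb} to the tautological section of $\YY_{g^*P}$, with the teeth just constructed, with $D$ the point $0$ and with $\deg D'=2$. The result is a curve $f$ as in the second paragraph.
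\end{proof}

\section{Pull-backs of a Polystable Bundle to Curves}\label{s4}

We keep the notation of Section \ref{s3}. An $H$-bundle on a smooth projective curve $C$ is \emph{realized} if it is isomorphic to $f^*P$ for some $f:C\to X$. Put
\[\Sigma=\{\lambda\in\Lambda: R_\lambda\text{ is realized}\}.\]

\begin{lemm}\label{improve}
Suppose $R\cong f_0^*P$, and let $D'$ be a divisor on $C$. For arbitrarily large $N$, there is a map $f$ with
\[R\cong f^*P,\qquad[f]=[f_0]+N\alpha,\qquad H^1(C,f^*\At(P)(-D'))=0.\]
Consequently, an $H$-bundle which has a realized specialization is realized.
\end{lemm}

\begin{proof}
Apply Lemma \ref{comb} to $\YY_R$ with the teeth of Proposition \ref{teeth}. The last statement follows from (D1).
\end{proof}

For $c\in C$ and $\lambda\in\Lambda$, let $\lambda(\OO(c))$ be the $T$-bundle obtained from $\OO_C(c)$ through $\lambda$.

\begin{lemm}\label{hecke}
Let $R$ be a $T$-bundle on $C$ which is realized as an $H$-bundle, and let $\lambda\in\Sigma$. Then $R\otimes\lambda(\OO(c))$ is realized for every $c\in C$.
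\end{lemm}

\begin{proof}
Let $S$ be the blow-up of $C\times\mathbb{A}^1$ at $(c,0)$, and let $\Delta$ be the strict transform of $\{c\}\times\mathbb{A}^1$. The fiber over $0$ is $Z=C\cup\PP^1$. Let $\mathcal R$ be the product of the pull-back of $R$ with $\lambda(\OO_S(\Delta))$. It restricts to $R$ on $C\subset Z$, to $R_\lambda$ on $\PP^1\subset Z$, and to $R\otimes\lambda(\OO(c))$ on the other fibers.

By Lemma \ref{improve}, $\YY_{\mathcal R}$ has a section over each component of $Z$ along which $\At(P)$, twisted down by the node, has no $H^1$. The fiber over the node is irreducible, since $H$ is connected. By (D2), we can deform the two sections so that they agree at the node. This gives a section over $Z$ with $H^1(Z,f^*\At(P))=0$. By (D1), it extends to the nearby fibers.
\end{proof}

\begin{prop}\label{lattice}
The set $\Sigma$ is a subgroup of finite index in $\Lambda$, and it contains $\Lambda_0$.
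\end{prop}

\begin{proof}
The set $\Sigma$ contains $0$ and is invariant under the Weyl group. It is closed under addition by Lemma \ref{hecke}.

Let $\lambda\in\Sigma$ be realized by $g$. Since $\alpha$ is admissible, there are rational curves $h_j$ with $k[g]+\sum[h_j]=N\alpha$ for some $k,N>0$. Write $h_j^*P\cong R_{\lambda_j}$. Then $k\lambda+\sum\lambda_j$ is orthogonal to all characters of $H$, so the sum of its Weyl translates is zero. This expresses $-\lambda$ as a sum of elements of $\Sigma$. Hence $\Sigma$ is a group.

Let $\mathfrak q$ be a simple ideal of $\operatorname{Lie}H$. By \eqref{full} and Theorem \ref{triv}, the bundle $P_{\mathfrak q}$ is nontrivial on some rational curve. So there are $\lambda\in\Sigma$ and a root $a$ of $\mathfrak q$ with $\langle\lambda,a\rangle\neq0$. Then
\[\lambda-s_a\lambda=\langle\lambda,a\rangle a^\vee\in\Sigma.\]
The Weyl translates of $a^\vee$ span the same rational vector space as the coroots of $\mathfrak q$. Therefore $\Sigma\cap\Lambda_0$ has finite index in $\Lambda_0$.

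Let $\lambda'\in\Lambda_0$ be dominant. For $k$ large and divisible, $k\delta$ lies in $\Sigma$ and $k\delta-\lambda'$ is a sum of positive coroots. So $R_{\lambda'}$ has the realized specialization $R_{k\delta}$, and $\lambda'\in\Sigma$ by Lemma \ref{improve}. Thus $\Lambda_0\subseteq\Sigma$.

Finally, a weight which vanishes on $\Sigma$ is a character $\chi$ of $H$ such that $P_\chi$ is trivial on all rational curves. By Theorem \ref{triv} and \eqref{full}, it is trivial. So $\Sigma$ has finite index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{lattice}, the group $\Gamma=\Sigma/\Lambda_0$ has finite index.

The type $d(f^*P)$ is the image of $f_*[C]$ under $H_2(X,\mathbb{Z})\to H_2(BH,\mathbb{Z})=\pi_1(H)$. By Tian and Zong \cite[Theorem 1.3]{TZ}, every curve on $X$ is rationally equivalent to an integral combination of rational curves. So the condition $d(R)\in\Gamma$ is necessary.

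Conversely, suppose $d(R)\in\Gamma$. Since $R$ is generically trivial and $H/B$ is proper, $R$ has a reduction to $B$. Let $R_T$ be the induced $T$-bundle. Conjugation by $\delta(t)$, as $t\to0$, shows that $R_T$ is a specialization of $R$. By Lemma \ref{improve}, it is enough to realize $R_T$.

The degree of $R_T\in\operatorname{Pic}(C)\otimes\Lambda$ is congruent to $d(R)$ modulo $\Lambda_0$, so it lies in $\Sigma$. Since $\operatorname{Pic}^0(C)$ is divisible and $\Lambda/\Sigma$ is finite, $R_T$ lies in the image of $\operatorname{Pic}(C)\otimes\Sigma$. Hence
\[R_T\cong\lambda_1(\OO(c_1))\otimes\dots\otimes\lambda_m(\OO(c_m)),\qquad\lambda_j\in\Sigma.\]
The trivial bundle is realized by a constant map, so $R_T$ is realized by Lemma \ref{hecke}.

By Lemma \ref{improve}, we may assume $H^1(C,f^*\At(P)(-p-q))=0$ for all $p,q\in C$. Among the nearby sections of $\YY_R$, each of the conditions $f(p)=f(q)$, for $p\neq q$, and $df_p=0$ then has codimension $\dim X$. If $\dim X\geq3$, a general such section gives an embedding.
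\end{proof}

\section{A Splitting Criterion on Rationally Connected Varieties}\label{s5}

We begin with the case where each graded piece involves only one line bundle.

\begin{lemm}\label{iso}
Theorem \ref{C} holds if $W_j/W_{j-1}=L_j^{\oplus m_j}$ for line bundles $L_j$.
\end{lemm}

\begin{proof}
Let $\mathcal K$ be the open cone of classes $\gamma$ with $L_1\cdot\gamma>\dots>L_s\cdot\gamma$. It contains $\alpha$. If $[f]\in\mathcal K$, the filtration of $f^*W$ splits, so
\begin{equation}\label{type}
f^*V\cong\bigoplus_j f^*L_j^{\oplus m_j}.
\end{equation}

Let $y\in X$, and take $M$ as in Lemma \ref{lef}, with $N(d_j-d_{j+1})\geq2$ for all $j$. The splitting type of $V$ is constant on $M$. By Lemma \ref{GM}, there are saturated subsheaves $V_j\subset V$ whose pull-backs to $M\times\PP^1$ are the subbundles given by \eqref{type}. As $ev$ is flat, the $V_j$ are subbundles near $y$. Each $V_j/V_{j-1}$ is semistable on the members of $M$, so it is $\alpha$-semistable of slope $d_j$. Thus the $V_j$ form the Harder--Narasimhan filtration of $V$, and they do not depend on $y$. Hence they are subbundles on all of $X$.

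It remains to show that $U_j=(V_j/V_{j-1})\otimes L_j^{-1}$ is trivial. If $\gamma\in\mathcal K$ is admissible, a multiple of $\gamma$ is the class of a rational curve. So \eqref{type} gives
\[c_1(V_j)\cdot\gamma\leq\sum_{k\leq j}m_kL_k\cdot\gamma.\]
Equality holds at the interior point $\alpha$, so the two linear forms coincide. Hence, for every rational curve $f$ with $[f]\in\mathcal K$, the subbundle $f^*V_j$ has the largest possible degree. It is therefore the sum of the first $j$ terms of \eqref{type}, and $f^*U_j$ is trivial. We have also shown that $c_1(U_j)$ is numerically trivial.

Suppose $U_j$ is nontrivial on some rational curve $g$. Then $g^*U_j$ has a line subbundle of positive degree. It defines a lift of $g$ to the bundle of lines $\PP(U_j)$, on which the tautological line bundle has positive degree. Take $M$ for a point $y$ of $g$. Through almost every point of $g$ there passes a member of $M$, and $U_j$ is trivial on it. Its constant lifts to $\PP(U_j)$ are free and have tautological degree zero.

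Apply Lemma \ref{comb} to $\PP(U_j)\times\PP^1\to\PP^1$ with these teeth. We get a rational curve of class $[g]+|I|N\alpha$ on which $U_j$ has a line subbundle of positive degree. For large $|I|$ this class lies in $\mathcal K$, which is a contradiction. By Theorem \ref{triv}, $U_j$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Choose $\beta\in N_1(X)_{\mathbb{Q}}$ on which the distinct line bundles occurring in the graded pieces have distinct degrees. For small rational $\varepsilon>0$, the classes $\alpha\pm\varepsilon\beta$ are admissible. For each of them, the filtration of $W$ has a refinement to which Lemma \ref{iso} applies. This gives two filtrations of $V$ by subbundles. Grouping the terms by their $\alpha$-degree turns both into the Harder--Narasimhan filtration $(V_j)$ for $\alpha$.

Write $W_j/W_{j-1}=\bigoplus_{a=1}^tL_a^{\oplus m_a}$, ordered by $\beta$-degree. Then $U=V_j/V_{j-1}$ has two filtrations with quotients $L_a^{\oplus m_a}$, in opposite orders. The $L_a$ are distinct and have the same $\alpha$-degree, so $\Hom(L_a,L_b)=0$ for $a\neq b$.

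The bundle $L_t^{\oplus m_t}$ is a subbundle of $U$ in one filtration. In the other it is a quotient, with kernel $U'$. Since $\Hom(L_t,U')=0$, the composite $L_t^{\oplus m_t}\to U\to L_t^{\oplus m_t}$ is an invertible matrix. So $U=U'\oplus L_t^{\oplus m_t}$, and $U'$ inherits both filtrations. By induction, $U\cong W_j/W_{j-1}$.
\end{proof}

\section{Vector Bundles with the Same Splitting Types}\label{s6}

Let $W$, $H$ and $P$ be as in Section \ref{s3}, and consider the flag bundle
\[\pi:Y=P/B\longrightarrow X.\]
A $B$-module $A$ gives a vector bundle $\LL(A)=P\times^BA$ on $Y$. For a weight $\nu$, we write $L_\nu$ for the corresponding line bundle.

\begin{lemm}\label{lift}
For each $\lambda\in\Sigma$, there is a very free curve $\tilde f$ on $Y$ with $\tilde f^*L_\nu\cong\OO(\langle\lambda,\nu\rangle)$ for all $\nu$. There is an admissible class $\alpha_Y$ on $Y$ with $L_\nu\cdot\alpha_Y=\langle\delta,\nu\rangle$ for all $\nu$.
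\end{lemm}

\begin{proof}
By Lemma \ref{improve}, $R_\lambda\cong f^*P$ with $f^*\At(P)$ ample. The $T$-structure of $R_\lambda$ defines the lift $\tilde f$. It is very free because $T_Y$ is a quotient of $\pi^*\At(P)$. In particular, $Y$ is rationally connected.

Let $\beta$ be admissible on $Y$, and define $\lambda_\beta\in\Lambda_{\mathbb{Q}}$ by $\langle\lambda_\beta,\nu\rangle=L_\nu\cdot\beta$. Choose $k>0$ with $k(\delta-\lambda_\beta)\in\Sigma$, and let $\tilde f$ be the corresponding curve. Then $\alpha_Y=\beta+[\tilde f]/k$ has the required property.
\end{proof}

\begin{lemm}\label{ext}
Let $A$ be a $B$-module all of whose weights $\nu$ satisfy $\langle\delta,\nu\rangle>0$. Then the natural map $H^1(B,A)\to H^1(Y,\LL(A))$ is bijective.
\end{lemm}

\begin{proof}
The line bundle $H\times^B\nu$ on $H/B$ has sections only if $-\nu$ is dominant, and then $\langle\delta,\nu\rangle\leq0$. So $\pi_*\LL(A)=0$. The sheaf $R^1\pi_*\LL(A)$ is the bundle associated with the $H$-module $H^1(H/B,H\times^BA)$. By the Leray spectral sequence and \eqref{full}, restriction to a fiber gives an isomorphism
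\[H^1(Y,\LL(A))\cong H^1(H/B,H\times^BA)^H.\]
Since $H$ is reductive, the natural map from $H^1(B,A)$ to the right side is an isomorphism as well.
\end{proof}

\begin{prop}\label{zero}
Let $W$ be $\alpha$-polystable of slope zero. If $V$ has the same splitting types as $W$, then $V\cong W$.
\end{prop}

\begin{proof}
Filter the $B$-module $W_x$ by decreasing values of $\langle\delta,\nu\rangle$ on its weights. The graded pieces $G_j$ are direct sums of characters, because $\delta$ is positive on the roots of $B$. So $\pi^*W=\LL(W_x)$ has a filtration as in Theorem \ref{C} for the class $\alpha_Y$. The bundles $\pi^*V$ and $\pi^*W$ have the same splitting types. Hence $\pi^*V$ has a filtration $(V_j)$ with $V_j/V_{j-1}\cong\LL(G_j)$.

We claim that $V_j\cong\LL(A_j)$ for a $B$-module $A_j$ whose weights are those of $G_1,\dots,G_j$. Assume this for $j-1$. Then $V_j$ is given by a class in $H^1(Y,\LL(A_{j-1}\otimes G_j^*))$. All weights of $A_{j-1}\otimes G_j^*$ are positive on $\delta$. By Lemma \ref{ext}, the class comes from an extension of $B$-modules, which proves the claim.

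Thus $\pi^*V\cong\LL(A)$ for a $B$-module $A$, and
\[V=\pi_*\pi^*V\cong P_{A'},\qquad A'=H^0(H/B,H\times^BA).\]
Restrict $V$ and $W$ to a curve which realizes $R_\lambda$. We find that the weights of $A'$ and of $W_x$ take the same multiset of values on $\lambda$, for each $\lambda\in\Sigma$. Since $\Sigma$ has finite index in $\Lambda$, the two representations have the same weights. The group $H$ is connected and reductive, so $A'\cong W_x$ and $V\cong W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Write $E=\bigoplus E_i^{\oplus n_i}$, where the $E_i$ are distinct stable bundles of slope $\mu$. The bundle $F$ has the same rank and slope as $E$. Each $E_i^*\otimes E$ is polystable of slope zero and has the same splitting types as $E_i^*\otimes F$. By Proposition \ref{zero}, these two bundles are isomorphic. It follows that $F$ is semistable and that $\dim\Hom(E_i,F)=n_i$.

Consider the evaluation map
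\[e:E\cong\bigoplus_iE_i\otimes\Hom(E_i,F)\longrightarrow F.\]
If its kernel is nonzero, it is a saturated subsheaf of slope $\mu$, so it contains a copy of some $E_i$. This is impossible, because $e$ is bijective on $\Hom(E_i,-)$. So $e$ is injective. The divisor of $\det e$ has $\alpha$-degree zero and is therefore empty.
\end{proof}

For arbitrary bundles we need a splitting principle. Call $Y\to X$ a \emph{tower} if it is a composition of birational morphisms between smooth projective varieties and of flag bundles $P/B$. Then $Y$ is rationally connected, and the derived direct image of $\OO_Y$ is $\OO_X$.

\begin{prop}\label{principle}
For every vector bundle $W$ on $X$, there are a tower $Y\to X$ and an admissible class on $Y$ for which the pull-back of $W$ has a filtration as in Theorem \ref{C}.
\end{prop}

\begin{proof}
Choose a tower $Y$ and an admissible class $\alpha$ on $Y$ for which the Harder--Narasimhan filtration of the pull-back of $W$ has the largest possible length $\ell$. Let $U_1,\dots,U_\ell$ be its quotients. The maximality of $\ell$ has the following consequence.

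\smallskip
$(*)$ \emph{Let $\gamma$ be a nonnegative rational combination of free classes on a tower $Y'$. Suppose the pull-back of $W$ has a filtration with nonzero torsion-free quotients $U'_1,\dots,U'_\ell$ such that $\mu_\gamma^{\min}(U_j')>\mu_\gamma^{\max}(U_{j+1}')$ for all $j$. Then, for every admissible $\beta$ and all small rational $\varepsilon>0$, each $U_j'$ is semistable for $\gamma+\varepsilon\beta$.}
\smallskip

Indeed, the inequalities persist for the admissible class $\gamma+\varepsilon\beta$, so its Harder--Narasimhan filtration refines the given one.

\emph{Step 1.} Let $Y'\to Y$ be birational. A general very free curve of class $N\alpha$ lifts to a very free curve on $Y'$. Let $N\gamma$ be the class of the lift. Then $\gamma$-slopes on $Y'$ agree with $\alpha$-slopes on $Y$, so $(*)$ applies to the saturated pull-back of the filtration. We can choose $Y'$ so that this is a filtration by subbundles. Replacing $(Y,\alpha)$ by $(Y',\gamma+\varepsilon\beta)$, we may assume that the $U_j$ are locally free.

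\emph{Step 2.} Let $S\subset U_j$ be saturated of rank $k$, with $\mu_\alpha(S)=\mu_\alpha(U_j)$. By $(*)$ with $\gamma=\alpha$, we have $\mu_\beta(S)\leq\mu_\beta(U_j)$ for every admissible $\beta$. Equality holds at the interior point $\alpha$, so $c_1(S)/k\equiv c_1(U_j)/\rk U_j$.

Take a birational $Y'\to Y$ on which the saturated pull-back $S'$ of $S$ is a subbundle. Then $c_1(S')$ is the pull-back of $c_1(S)$ plus an effective divisor $D$. The support of $D$ is the preimage of the zero locus of $\det S\to\bigwedge^kU_j$. Applying $(*)$ on $Y'$, with $\gamma$ as in Step 1, we get $D\cdot\beta\leq0$ for admissible $\beta$. So $D=0$, and $S$ is a subbundle. Therefore $U_j$ has a filtration by subbundles whose quotients are stable and have the same $c_1/\rk$ as $U_j$.

\emph{Step 3.} Let $E_1,\dots,E_m$ be all these stable quotients, for all $j$. Suppose that some $E_i$, coming from $U_j$, has rank at least two. Let $H$ and $P$ be the holonomy group and bundle of $\bigoplus_k\End E_k$, and let $\pi:Y'=P/B\to Y$. The group $H$ acts on the fibers of the $\End E_k$ by algebra automorphisms, so each $\PP(E_k)$ is associated with $P$. Since $E_i$ is simple, $H$ acts nontrivially on the fiber of $\End E_i$. By Proposition \ref{lattice}, so does some dominant $\lambda\in\Sigma$.

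Realize $R_\lambda$ by a curve $f$ of class $[f_0]+N\alpha$ with $f^*\At(P)$ ample, and let $\gamma$ be the class of its very free lift $\tilde f$ to $Y'$. The splitting types of the $f^*\End E_k$ depend only on $\lambda$. So all summands of $f^*U_k$ have degree $N\mu_\alpha(U_k)+O(1)$ as $N\to\infty$. By semicontinuity, the same holds on a general deformation of $\tilde f$. Hence $(*)$ applies to $\gamma$ and the bundles $\pi^*U_k$ when $N$ is large.

The cocharacter $\lambda$ grades the fiber of $E_i$, up to a shift. The top piece is a proper $B$-stable subspace, so it defines a subbundle $E^+\subset\pi^*E_i$. On $\tilde f$, this is the sum of the summands of largest degree. Thus $\mu_\gamma(E^+)>\mu_\gamma(\pi^*E_i)$. By Step 2, the preimage of $E^+$ in $\pi^*U_j$ has larger $\gamma$-slope than $\pi^*U_j$. This contradicts $(*)$.

So all the $E_i$ are line bundles. Those coming from one $U_j$ are numerically equivalent, hence isomorphic. Since $H^1(Y,\OO_Y)=0$, each $U_j$ is a direct sum of copies of one line bundle.
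\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $V$ and $W$ have the same splitting types, and take $\pi:Y\to X$ as in Proposition \ref{principle}. By Theorem \ref{C}, the bundles $\pi^*V$ and $\pi^*W$ have filtrations with the same quotients. So they have the same class in $K_0(Y)$. By the projection formula, $\pi_*\pi^*$ is the identity on $K_0(X)$.
\end{proof}

\section{Application to Jumping Curves and Fano Manifolds}\label{s7}

We first compare the sets of curves on which two bundles become trivial. The result is an analogue of Bauer's theorem on split primes.

\begin{cor}\label{bauer}
Let $W$ and $W'$ be polystable of slope zero for an admissible class. The following are equivalent.
\begin{enumerate}
\item $W'$ is trivial on every rational curve on which $W$ is trivial.
\item The holonomy group $H$ of $W\oplus W'$ acts on $W_x$ with finite kernel.
\end{enumerate}
\end{cor}

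\begin{proof}
If the kernel is infinite, it contains a nonzero cocharacter of $T$, and a positive multiple $\lambda$ of this cocharacter lies in $\Sigma$. On a curve realizing $R_\lambda$, the bundle $W$ is trivial and $W'$ is not. If the kernel is finite, a cocharacter acting trivially on $W_x$ is zero.
\end{proof}

A rational curve $f$ is a \emph{jumping curve} of a rank two bundle $E$ if $f^*E$ is not of the form $\OO(a)^{\oplus2}$.

\begin{cor}
Let $E$ and $F$ be rank two bundles on $X$, stable for the same admissible class. If every jumping curve of $F$ is a jumping curve of $E$, then $F\cong E\otimes L$ for a line bundle $L$.
\end{cor}

\begin{proof}
The holonomy group $H$ of $\End E\oplus\End F$ lies in $PGL_2\times PGL_2$. Its image in each factor is connected and reductive, and fixes no nonzero vector of $\mathfrak{sl}_2$. So both projections are surjective. By Corollary \ref{bauer}, the kernel of the first projection is a finite normal subgroup of $PGL_2$, hence trivial. Thus $H$ is the graph of an automorphism of $PGL_2$. This automorphism is inner, so $\PP(E)\cong\PP(F)$ over $X$.
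\end{proof}

\begin{cor}
Let $X$ be a Fano manifold of dimension $n$ and Picard number one with stable tangent bundle. Assume that $X$ is not a Hermitian symmetric space of rank at least two. Let $V$ be a vector bundle of rank $n$ and degree divisible by $n$ on a smooth projective curve $C$. Then
\[f^*T_X\cong V\otimes L\]
for some $f:C\to X$ and some line bundle $L$ on $C$.
\end{cor}

\begin{proof}
Let $H\subseteq PGL_n$ be the holonomy group of $\End T_X$, and let $G$ be its preimage in $GL_n$. Then $G$ is connected and reductive, and $X$ carries a $G$-structure. Since $T_X$ is simple, $G$ is irreducible. By Hwang and Mok \cite{HM}, a uniruled projective manifold with such a structure, for $G\neq GL_n$, is Hermitian symmetric of rank at least two. So $H=PGL_n$. The bundle $\PP(V)$ has topological type zero, and Theorem \ref{B} applies.
\end{proof}

\begin{example}\label{sharp}
Let $n\geq2$. Since $\bigwedge^2T_{\PP^n}$ is globally generated, there is an exact sequence of vector bundles
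\[0\to\Omega^2_{\PP^n}\to\OO^{\oplus m}\to Q\to0.\]
We have $H^1(\PP^n,Q)=H^2(\PP^n,\Omega^2)=\mathbb{C}$. Let $F$ be the nonsplit extension of $\OO$ by $Q$. The bundle $Q$ is globally generated, so this extension splits on every rational curve. Hence $F$ and $E=Q\oplus\OO$ have the same splitting types. They are not isomorphic, since $h^0(E)=h^0(F)+1$.
\end{example}

\begin{question}
Does Theorem \ref{A} hold for semistable bundles? Does it hold for strongly stable bundles on separably rationally connected varieties in positive characteristic?
\end{question}

\end{document}
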